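# Quantum unbinding of Bose clusters beyond the $N^{-1/2}$ law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scattering length $a_-(N)$ at which $N\gg1$ bosons first bind when the pair potential has an attractive tail $-\ell_s^{s-2}/r^s$. The known law $|a_-(N)|\sim D^{1/4}N^{-1/2}$, with $D$ the three-body scattering hypervolume, is shown not to be universal among integrable tails. For $15/4\le s<4$ and a sufficiently strong three-body repulsion, we prove from the many-body Hamiltonian that $a_-(N)\simeq-\alpha_s\ell_sN^{-(s-3)/(s-2)}$. The constant $\alpha_s$ depends neither on the core of the potential nor on the three-body force. For pure pair interactions, the same exponent is proved provided that the gas at zero scattering length stays unbound under a weak three-body attraction. The upper bound on $|a_-(N)|$ holds for all $3<s<4$ without these conditions. For $s>4$, which includes van der Waals forces, we derive the first correction to the $N^{-1/2}$ law within effective field theory.

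## I. Introduction

Bosons which are too light to form a dimer may still bind in large numbers. By a theorem of Seiringer [1], a negative scattering length $a$, however small, suffices for some particle number. How this number grows as $a\to0^-$ was addressed by Zwerger [2]. He identified $a=0$ as a quantum tricritical point, stabilized by a positive three-body scattering hypervolume $D$ [3]. Balancing the bulk energy of a droplet against its surface energy [4], he obtained

$$-a_-(N)\simeq\big(\sqrt D/N\big)^{1/2}.\tag{1}$$

The prefactor was later estimated variationally by Mestrom et al. [5] and computed from the cubic–quintic functional by Son, Stephanov and Yee [6]. Related rigorous results concern the energy of gases with three-body repulsion [7] and their stability against a pair attraction [8]. They do not locate the threshold.

The setting of Ref. [2] is Fisher's class of stable potentials, which decay faster than $r^{-3}$ [9], and its explicit results are for van der Waals tails. Here we show that the exponent in (1) changes within this class. For a tail $-r^{-s}$ with $s<4$, the energy lost at the boundary of a droplet of radius $R$ grows like $R^{6-s}$, so there is no finite surface tension. The smallest droplet is then stabilized by the tail, and $D$ drops out. Mean-field equations with power-law attraction have been studied before, for instance by Lushnikov [10]. To our knowledge, the unbinding law found here is new even at that level.

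The difficulty is the lower bound on the energy. It must exclude clusters of every size and density at a point where two-body attraction and repulsion cancel. Such clusters can exist even for $a>0$ [11], so some condition on the interactions is unavoidable.

Section II specifies the model and states the law. Section III controls the many-body correlations, and Section IV completes the proof. Section V treats faster decaying tails, and Section VI lists what remains open.

## II. Microscopic model and unbinding law

In units $\hbar^2/2m=1$ and with $x_{ij}=x_i-x_j$, we consider

$$H_N(\epsilon)=-\sum_i\nabla_i^2+(1+\epsilon)\sum_{i<j}V(x_{ij})+W.\tag{2}$$

Raising $\epsilon$ lowers the de Boer parameter. The potential $V$ is radial and continuous for $r>0$, and it changes sign once, from repulsive to attractive. Near the origin it is either bounded, in which case we put $p=0$, or comparable to $r^{-p}$ with $p>2$. At large distances,

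$$V(r)=-\ell_s^{s-2}r^{-s}+O(r^{-5}),\qquad 3<s<4,$$

and we set $\ell_s=1$. An example is the Lennard-Jones potential with $r^{-6}$ replaced by $r^{-s}$.

The strength of $V$ is critical: the regular solution of $2\nabla^2f=Vf$ has no node and zero scattering length, $f=1+O(r^{2-s})$. The function $r^2f'=\frac12\int_0^rVft^2dt$ first rises and then falls to zero. Hence $0<f\le1$ and $f'\ge0$, with $f'=O(r^{1-s})$ at infinity. To first order in $\epsilon$, the scattering length is

$$8\pi a(\epsilon)=\epsilon\int Vf^2=-2\epsilon\int|\nabla f|^2.\tag{3}$$

To measure three-body forces, let $\langle x\rangle=(1+x^2)^{1/2}$, $\kappa=(4-s)/8$ and

$$\omega(x)=\langle x\rangle^{-3-\kappa}+|x|^{-p/2}e^{-|x|},\qquad \Omega=\sum_{i,j,k}\omega_{ij}\,\omega_{ik}.$$

Here $\omega_{ij}=\omega(x_{ij})$, and sums over such pairs and triples always run over distinct indices. The three-body potential $\Omega$ is integrable at large distances. We allow any three-body potential with $0\le W\le K\Omega$, where $K$ is independent of $N$. This includes $W=0$.

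We regard (2) as a quadratic form, defined initially on smooth functions with compact support away from coincidences. Let $\epsilon_N$ be the infimum of all $\epsilon\ge0$ for which it takes negative values, and put $a_-(N)=a(\epsilon_N)$.

The law involves the quantities

$$J[n]=\frac14\iint\frac{(n(x)-n(y))^2}{|x-y|^s}\,dx\,dy,\qquad \alpha_s=\inf_{\|\psi\|=1}\frac{\|\nabla\psi\|^2+J[\psi^2]}{4\pi\int\psi^4},\tag{4}$$

with $\psi$ real. To see that $\alpha_s>0$, note that $J[n]$ is a positive multiple of $\int|k|^{s-3}|\hat n|^2$ and that $|\hat n|\le1$. This gives $\int\psi^4\le C(1+J)$, which suffices for $\|\nabla\psi\|\ge1$. Otherwise use the Sobolev bound $\int\psi^4\le C\|\nabla\psi\|^3$.

**Theorem.** *Let $\gamma=(s-3)/(s-2)$.*

*(i) For $3<s<4$ one has $\limsup N^\gamma|a_-(N)|\le\alpha_s$.*

*(ii) For $15/4\le s<4$ there is a constant $M$, depending only on $V$, such that $W\ge M\Omega$ implies*

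$$a_-(N)=-\alpha_s\,\ell_s\,N^{-(s-3)/(s-2)}\,(1+o(1)).\tag{5}$$

*(iii) Let $15/4\le s<4$ and let $W$ be arbitrary, possibly zero. Suppose that $H_N(0)\ge\eta\Omega$ for some $\eta>0$ and all large $N$. Then $\liminf N^\gamma|a_-(N)|\ge\alpha_s\eta/(\eta+M)$, so the exponent is again $\gamma<1/2$.*

The hypothesis in (iii) says that a weak three-body attraction creates no clusters at $a=0$. It takes the place of the assumption in Ref. [2] that $D>0$ and that no other phase intervenes. Parts (i) and (ii) need no such hypothesis.

The origin of (5) is simple. In a cloud of size $L$, the kinetic, contact and tail energies are of order $N/L^2$, $aN^2/L^3$ and $N^2/L^s$. They balance for

$$L=N^{1/(s-2)},\qquad a=-\alpha L^{3-s}=-\alpha N^{-\gamma},\tag{6}$$

with $\alpha$ of order one. The three-body energy $N^3/L^6$ is then smaller by a factor $L^{2s-8}$.

## III. Many-body correlations near vanishing scattering length

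Our lower bounds use the vector-field method known from many-particle Hardy inequalities [12]. Let $Y=(Y_1,\dots,Y_N)$, where each $Y_i$ is continuously differentiable in its own variable $x_i$. Expanding $\|(\nabla+Y)\Psi\|^2\ge0$ gives

$$-\sum_i\nabla_i^2\ \ge\ \operatorname{div}Y-|Y|^2.\tag{7}$$

Denote by $V_w=-2\nabla^2w+2|\nabla w|^2$ the potential whose zero-energy solution is $e^{-w}$. The Jastrow field $Y_i=\sum_j\nabla w_{ij}$ cancels $V_w$ exactly, but it leaves the term $-\sum\nabla w_{ij}\cdot\nabla w_{ik}$. For $w\sim r^{2-s}$ with $s<4$, this term is not integrable. We therefore switch the field off in crowded regions and add a second field elsewhere.

Following Hainzl and Seiringer [13], we decompose the tail into positive definite pieces of finite range. Fix a smooth radial $\varphi\ge0$, $\varphi\ne0$, supported in the open unit ball, and let $\chi=\varphi*\varphi$.

**Proposition 1.** *Let $15/4\le s<4$ and $w=\tilde w+w_1$. Suppose that $\tilde w$ is radial and twice continuously differentiable for $r>0$, and that*

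$$w_1(x)=\int_1^\ell h(r)\chi(x/r)\frac{dr}r,\qquad 0\le h\le Ar^{2-s},\qquad|\nabla\tilde w|\le A\langle x\rangle^{-1/2}\omega.$$

*Then there is a field $Y$ such that, with $M$ independent of $N$ and $\ell$,*

$$\sum_{i<j}V_w(x_{ij})+\operatorname{div}Y-|Y|^2\ge-M\Omega.\tag{8}$$

*Moreover, for every $L\ge1$ and with $S_i=\sum_{j\ne i}\omega_{ij}$,*

$$|Y_i|\le ML^{6\kappa}S_i+\big(ML^{6\kappa-1}S_i\big)^{1/2}.\tag{9}$$

*Proof.* We write $\langle ij\rangle=\langle x_{ij}\rangle$ and omit the measure $dr/r$ on $[1,\ell]$ in integrals over scales. We use $h\le Ar^{-7/4}$ and, since $\kappa\le1/32$, also $\omega\ge\langle x\rangle^{-73/24}$.

**Construction.** To a cell $c=(z,r)$ we attach the function $\varphi_c(x)=\varphi((x-z)/r)$. The cell is called crowded if the ball $B(z,3r)$ contains more than $2r^{7/6}$ particles. We set $\theta_c=0$ for crowded cells and $\theta_c=1$ otherwise. Define

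$$w^r_{ij}=\frac{h(r)}{r^3}\int\theta_c\,\varphi_c(x_i)\varphi_c(x_j)\,dz,\qquad y^r_{ij}=-\frac{h(r)}{r^3}\int\theta_c\,\varphi_c(x_i)\nabla\varphi_c(x_j)\,dz,$$

and $y_{ij}=\int y^r_{ij}$. If no cell is crowded, then $y_{ij}=\nabla w_1(x_{ij})$. Both $w^r_{ij}$ and $y^r_{ij}$ vanish for $|x_{ij}|>2r$, and

$$w^r_{ij}\le Cr^{-7/4},\qquad|y^r_{ij}|\le Cr^{-11/4},\qquad\sum_j|y^r_{ij}|\le Cr^{-19/12}.\tag{10}$$

The last bound holds because only uncrowded cells contribute. From $|\varphi_c(x_i)-\varphi_c(x_j)|\le C(|x_{ij}|/r)^{1/2}$ we also obtain

$$\int|y^r_{ik}-y^r_{jk}|\le C\langle ij\rangle^{1/2}\big(\langle ik\rangle^{-13/4}+\langle jk\rangle^{-13/4}\big)\le C\langle ij\rangle^{1/2}(\omega_{ik}+\omega_{jk}).\tag{11}$$

We take $Y=G+Z$, where $G_i=\sum_jG_{ij}$, $Z_j=\sum_iZ_{ji}$ and

$$G_{ij}=\nabla\tilde w_{ij}+y_{ij},\qquad Z_{ji}=-2\sum_{k\ne i,j}\iint_{r<r'}w^r_{ij}\,y^{r'}_{ik}.$$

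By (10), $|Z_{ji}|\le C\langle ij\rangle^{-10/3}\le C\omega_{ij}$.

No derivative falls on the sharp cutoffs. Indeed, $\theta_c$ is constant while a particle moves inside the support of $\varphi_c$. Similarly, if $|x_{ij}|\le2r<2r'$, then $x_j$ lies inside the counting ball of every cell that contributes to $y^{r'}_{ik}$. Since $\nabla_jw^r_{ij}=-y^r_{ij}$, it follows that

$$\operatorname{div}Z=\sum_{i,j,k}y_{ij}\cdot y_{ik}.$$

This cancels the non-integrable part of $|G|^2$. The left side of (8) therefore equals

$$E_1+E_2-\sum_{i,j,k}\nabla\tilde w_{ij}\cdot(\nabla\tilde w_{ik}+2y_{ik})-2G\cdot Z-|Z|^2,\tag{12}$$

where

$$E_1=\int\frac{h(r)}{r^3}\int(1-\theta_c)\sum_{i\ne j}\nabla\varphi_c(x_i)\cdot\nabla\varphi_c(x_j)\,dz,\qquad E_2=\sum_{i\ne j}\big(|\nabla w_{ij}|^2-|G_{ij}|^2\big).$$

We show that each term in (12) is at least $-C\Omega$.

**Crowded cells.** Let $\nu_i$ be the number of other particles within distance $4r$ of $x_i$. A crowded cell holds at least three particles. So if $x_i\in B(z,r)$ for a crowded cell, then $\nu_i-1\ge\frac23r^{7/6}$. Completing the square in $E_1$, as in Onsager's inequality [14], leaves only the diagonal terms. Hence

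$$E_1\ge-C\sum_i\int r^{-15/4-7/3}\,\nu_i(\nu_i-1)\ge-C\sum_{i,j,k}\max(\langle ij\rangle,\langle ik\rangle)^{-73/12}\ge-C\Omega.$$

The difference $d_{ij}=\nabla w_{ij}-G_{ij}$ comes from crowded cells only. Inserting one factor $r^{-7/6}(\nu_i-1)$ gives

$$|d_{ij}|\le C\sum_{k\ne i,j}\max(\langle ij\rangle,\langle ik\rangle)^{-47/12}\le C\langle ij\rangle^{-7/8}\sum_{k\ne i,j}\omega_{ik}.\tag{13}$$

We also have

$$|\nabla w_{ij}|+|d_{ij}|\le C\langle ij\rangle^{7/24}\omega_{ij}.\tag{14}$$

Thus $E_2\ge-\sum|d_{ij}|(2|\nabla w_{ij}|+|d_{ij}|)\ge-C\Omega$.

**Terms with $\tilde w$.** The sum of $\nabla\tilde w_{ij}\cdot\nabla\tilde w_{ik}$ is bounded by $C\Omega$ directly. In the mixed sum, the antisymmetry of $\nabla\tilde w_{ij}$ replaces $2y_{ik}$ by $y_{ik}-y_{jk}$. The bound $C\Omega$ then follows from (11).

**The term $G\cdot Z$.** It is the sum of $G_{jl}\cdot Z_{ji}$ over $j$ and over $i,l\ne j$. Consider first $l\ne i$. The part containing $\nabla\tilde w_{jl}$ is at most $C\Omega$. In the rest we must estimate $|y^t_{jl}|\,w^r_{ij}\,|y^{r'}_{ik}|$ with $r<r'$.

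- For $t\ge r'$, sum over $l$ by (10) and integrate over $t$. The remaining weight is $r^{-7/4}r'^{-13/3}\le(rr')^{-73/24}$. It integrates to at most $C\omega_{ij}\omega_{ik}$.
- For $t<r'$, sum over $k$ and integrate over $r'$. The remaining weight is $r^{-7/4}t^{-11/4}\max(r,t)^{-19/12}\le(rt)^{-73/24}$. It integrates to at most $C\omega_{ji}\omega_{jl}$.

For $l=i$, write $G_{ji}=\nabla w_{ji}-d_{ji}$. The second part is controlled by (13). In the first, antisymmetry replaces $Z_{ji}$ by $\frac12(Z_{ji}-Z_{ij})$. Since $w^r_{ij}$ is symmetric, (10) and (11) give

$$|Z_{ji}-Z_{ij}|\le C\langle ij\rangle^{-5/4}\sum_{k\ne i,j}(\omega_{ik}+\omega_{jk}).$$

Together with (14), this again yields $C\Omega$.

**The term $|Z|^2$.** The products $Z_{ji}\cdot Z_{ji'}$ with $i\ne i'$ sum to at most $C\Omega$. For the diagonal terms, we order the two scales in the square and apply the last bound of (10) to the larger one:

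$$|Z_{ji}|^2\le C\langle ij\rangle^{-7/2}\Big(\sum_{k\ne i,j}\int|y^r_{ik}|\Big)^2\le C\langle ij\rangle^{-7/2}\sum_{k\ne i,j}\langle ik\rangle^{-13/3}.$$

These also sum to at most $C\Omega$, which proves (8).

**Size of the field.** The parts of $Y_i$ coming from $\tilde w$ and $Z$ are at most $CS_i$. For the rest we use the sharper bounds $|y^r_{ij}|\le Cr^{1-s}$ and $\sum_j|y^r_{ij}|\le Cr^{13/6-s}$, with $s=4-8\kappa$. The scales $r\le L^{2/3}$ contribute at most $CL^{6\kappa}S_i$. Ordering scales as above, the square of the contribution from $r>L^{2/3}$ is at most

$$C\sum_j\int_{r\ge\max(L^{2/3},\,|x_{ij}|/2)}r^{19/6-2s}\le CL^{-\frac23(11/6-17\kappa)}S_i\le CL^{6\kappa-1}S_i.$$

The last step uses $\kappa\le1/24$. This proves (9). ∎

## IV. Quantum unbinding for finite particle numbers

Throughout this section, $L$ and $\epsilon$ are chosen according to (6), and $\ell=\delta L$. The numbers $\alpha$ and $\delta$ are fixed before $N\to\infty$.

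### A. Binding for $\alpha>\alpha_s$

Let $3<s<4$. Take a normalized real $\psi\in C_c^\infty$ and put $\psi_L=L^{-3/2}\psi(\cdot/L)$ and $f_\ell=\min(1,f/f(\ell))$. We use the Jastrow state

$$\Psi=\prod_i\psi_L(x_i)\prod_{i<j}f_\ell(x_{ij}).$$

It lies in the form domain, since $f$ vanishes faster than any power at a singular core and coincidences have zero capacity.

We have $N\|\psi_L\|_\infty^2\int(1-f_\ell^2)=O(\delta^{5-s})$. As in Dyson's argument [15], apply $1-\sum(1-f_\ell^2)\le\prod f_\ell^2\le1$ to the bonds between a few tagged particles and the rest. This shows first that adding a particle changes the norm by a factor $1+O(\delta^{5-s})$. It then shows that the $k$-particle marginals for $k\le3$ are

$$\prod_{i\le k}\psi_L^2(x_i)\prod_{i<j\le k}f_\ell^2(x_{ij})\,\big(1+O(\delta^{5-s})\big).$$

After an integration by parts, the energy is the expectation of

$$\sum_i\frac{|\nabla\psi_L|^2}{\psi_L^2}(x_i)+\sum_{i<j}(U+\epsilon V)_{ij}-\sum_{i,j,k}(\nabla\ln f_\ell)_{ij}\cdot(\nabla\ln f_\ell)_{ik}+W.$$

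Here $U$ equals $V$ for $r>\ell$, vanishes for $r<\ell$, and includes a shell at $r=\ell$ with total weight

$$8\pi\ell^2\frac{f'(\ell)}{f(\ell)}=(1+o(1))\int_{|x|>\ell}|x|^{-s}dx.$$

Let $\Gamma(z)=\int\psi^2(x)\psi^2(x+z)\,dx$, which equals $\Gamma(0)+O(z^2)$. In units of $N/L^2$, the contributions are as follows.

- The term $U$ gives $\frac12\int_{|z|>\delta}(\Gamma(0)-\Gamma(z))|z|^{-s}dz+O(\delta^{5-s})$, which is $J[\psi^2]+O(\delta^{5-s})$.
- The term $\epsilon V$ gives $-4\pi\alpha\int\psi^4$, by (3).
- The error in the marginals is $O(\delta^{5-s}\delta^{3-s})$.
- The triple sum is $O(\delta^{8-2s})$, because $\int f_\ell|\nabla f_\ell|\le C\ell^{4-s}$.
- The term $W$ is $O(L^{2s-8})$, because $\int f^2\omega<\infty$.

The energy is therefore

$$\frac N{L^2}\Big[\|\nabla\psi\|^2+J[\psi^2]-4\pi\alpha\int\psi^4+O(\delta^{8-2s})+o(1)\Big].$$

For $\alpha>\alpha_s$ this is negative for suitable $\psi$ and $\delta$ and all large $N$. This proves part (i).

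### B. Reduction to a soft potential

From now on, $15/4\le s<4$ and $0\le\alpha<\alpha_s$. We reserve a small two-body margin by setting

$$V_*=(1+\epsilon)V-\mu\omega,\qquad\mu=L^{7\kappa-1}=L^{3-s-\kappa}.$$

The regular zero-energy solution depends continuously on $\epsilon$ and $\mu$. For large $N$ it therefore has the form $e^{-w_*}$, with scattering length $a_*=-(\alpha+o(1))L^{3-s}$.

Near the origin, $|w_*'|\le Cr^{-p/2}$. For $p=0$ this is clear. For $p>2$, the function $y=-w_*'$ is positive there and satisfies $y'\le V_*/2-y^2$, so a larger value would force a node in $(r/2,r)$. For $r\ge1$, integrating the radial equation from infinity gives $|w_*'|\le C(L^{3-s}r^{-2}+r^{1-s})$.

The leading asymptotics of $w_*$ is

$$P(r)=\frac{a_*}r+\frac{(1+\epsilon)\,r^{2-s}}{2(s-2)(s-3)}+\frac{\mu\,r^{-1-\kappa}}{2\kappa(1+\kappa)}.$$

Indeed, $\nabla^2(w_*-P)=w_*'^2+O(r^{-5})$, and $r^2(w_*-P)'\to0$ at infinity. Integration from infinity yields

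$$(w_*-P)'=O(r^{-4}),\qquad\nabla^2(w_*-P)=O(r^{-5})\qquad(2\le r\le L).\tag{15}$$

By scaling, $\int_0^\infty r^{-\tau}\chi(x/r)\,dr/r=k_\tau|x|^{-\tau}$ with $k_\tau>0$ for every $\tau>0$. Hence $P=\int_0^\infty h(r)\chi(x/r)\,dr/r$, where $h$ is obtained from $P$ by dividing each power $r^{-\tau}$ by $k_\tau$. The function $L^{s-2}h(Lr)$ converges, coefficient by coefficient, to

$$h_0(r)=\frac{r^{2-s}}{2(s-2)(s-3)k_{s-2}}-\frac\alpha{k_1r}.$$

Fix $\delta_0\le1/3$ such that the first term is at least twice the second for $r\le\delta_0$, and let $\delta\le\delta_0$. Then $0\le h\le Ar^{2-s}$ on $[1,\ell]$ for large $N$.

Let $w_1$ and $w_2$ be the contributions to $P$ from $1\le r\le\ell$ and from $r\ge\ell$. For $|x|\ge2$ their sum equals $P$. Define $\tilde w$ by multiplying the radial derivative of $w_*-w_1-w_2$ with a smooth cutoff, which falls from $1$ to $0$ between $2\ell$ and $3\ell$. By (15), $w=\tilde w+w_1$ satisfies the assumptions of Proposition 1. The constant $A$ depends only on $V$.

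For $|x|\le2\ell$ we have $\nabla w_*=\nabla w+\nabla w_2$, and therefore

$$(1+\epsilon)V-V_w=\mu\omega-2\nabla^2w_2+4\nabla w\cdot\nabla w_2+2|\nabla w_2|^2.$$

Here $|\nabla w_2|\le C_\delta L^{-s}|x|$, so by (14) the cross term is $o(\mu)\,\omega$. Moreover, $-2\nabla^2w_2=L^{-s}[u_\delta(x/L)+o(1)]$, where

$$u_\delta(x)=-2\nabla^2\int_\delta^\infty h_0(r)\chi(x/r)\frac{dr}r.$$

The function $u_\delta$ is smooth and equals $-|x|^{-s}$ for $|x|\ge2\delta$.

For $|x|\ge2\ell$, the potential $V_w$ is $O(\ell^{-5})$ and vanishes beyond $3\ell$. In this region $V_w$, $\mu\omega$ and $(1+\epsilon)V+|x|^{-s}$ are all $o(L^{-s})\,\zeta(x/L)$, where $\zeta=\langle x\rangle^{-3-\kappa}$.

Combining the two regions, we find for any fixed $\lambda>0$ and large $N$

$$(1+\epsilon)V\ge V_w+\frac\mu2\,\omega+\frac{u(x/L)}{NL^2},\qquad u=u_\delta-\frac\lambda2\zeta.\tag{16}$$

We next check that $u$ does not bind at the mean-field level. Choose $\lambda\le1/6$ with $\alpha/\alpha_s\le1-4\lambda$. Write $T=\|\nabla\psi\|^2$ and $u[n]=\frac12\int n\,(u*n)$, where $n=\psi^2$ is normalized.

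For $\delta=0$, the distribution $u_0$ is the finite part of $-|x|^{-s}$ minus $8\pi\alpha$ times a delta function. Thus, by (4),

$$u_0[n]=J[n]-4\pi\alpha\int n^2\ge-(1-4\lambda)T.$$

The Fourier transform of $u_\delta$ is $2k^2\int_\delta^\infty h_0(r)r^2\hat\chi(rk)\,dr$, with $\hat\chi\ge0$. Consequently,

$$\hat u_\delta\ge\hat u_{\delta_0},\qquad0\le\hat u_0-\hat u_\delta\le C\delta^{4-s}|k|.$$

If $T\ge\|u_{\delta_0}\|_\infty$, the first inequality gives $u_\delta[n]\ge-T/2$. Otherwise we use the second, together with the Sobolev bounds $\int|k||\hat n|^2\le C\|\nabla n\|_{3/2}^2\le CT^2$. For small $\delta$, both cases give $u_\delta[n]\ge-(1-3\lambda)T$. Hardy's inequality implies $\zeta[n]\le2T$, and so

$$(1-2\lambda)\|\nabla\psi\|^2+u[\psi^2]\ge0.\tag{17}$$

This extends to $\|\psi\|\le1$, since lowering the norm reduces the weight of the second term relative to the first.

### C. The mean-field limit without additive error

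An error of order $o(N/L^2)$ would not decide whether a bound state exists. We therefore need the following exact form of the mean-field bound.

**Proposition 2.** *Let $u$ be even and uniformly continuous, with $|u|\le K'\zeta$, and assume (17). Then there is a constant $B$ such that, for all large $N$, some field $b$ with $|b_i|\le B$ satisfies*

$$\mathcal E(b):=\operatorname{div}b-(1+\lambda)|b|^2+\frac1N\sum_{i<j}u(x_{ij})\ge0.\tag{18}$$

*Proof.* Let $\mathsf n=N^{-1}\sum_i\delta_{x_i}$, $v=\langle x\rangle^{-1/2}$ and $q=\iint v(x-y)\,d\mathsf n\,d\mathsf n$. As a mixture of Gaussians, $v$ is positive definite. Hence $v*\mathsf n\le\sqrt q$ everywhere. We use different fields for small and large $q$.

**Diffuse configurations.** Let $\Xi$ be the smooth radial field with $\operatorname{div}\Xi=\zeta$. It obeys $|\Xi|\le C\langle x\rangle^{-2}$, and thus $|\Xi|^2\le C\zeta v$. For $b_i'=(K'/N)\sum_{j\ne i}\Xi(x_{ij})$, the Cauchy–Schwarz inequality gives

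$$|b_i'|^2\le CK'^2\sqrt q\,N^{-1}\sum_{j\ne i}\zeta_{ij}.$$

There is therefore a $q_0>0$ such that

$$\mathcal E(b')\ge\frac{K'}{4N}\sum_{i\ne j}\zeta_{ij}\ge0\qquad(q\le2q_0).$$

Since $v\le q_0/2+C\zeta$, this lower bound is at least $cN-C$ when $q\ge q_0$, with $c>0$.

**Concentrated configurations.** Let $e\propto\exp(-\langle x/\sigma\rangle)$ have unit integral, and let $\rho=e*\mathsf n$. With a constant $\rho_0>0$, define

$$b_i''=-\frac1{2(1+\lambda)}\Big(e*\frac{\nabla\rho}{\rho+\rho_0}\Big)(x_i),\qquad\psi=\sqrt{\rho+\rho_0}-\sqrt{\rho_0}.$$

Then $|b_i''|\le1/(2\sigma)$, because $|\nabla e|\le e/\sigma$. Differentiation gives

$$(1+\lambda)\operatorname{div}b''=2N\|\nabla\psi\|^2-\frac12\int\frac{|\nabla e|^2*\mathsf n}{\rho+\rho_0}\ge2N\|\nabla\psi\|^2-\frac{\|\nabla e\|^2}{2\rho_0}.$$

Jensen's inequality gives $(1+\lambda)^2|b''|^2\le N\|\nabla\psi\|^2$. Hence

$$\mathcal E(b'')\ge N\big[(1-\lambda)\|\nabla\psi\|^2+u[\mathsf n]\big]-C.$$

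Now $0\le\rho-\psi^2\le\min(\rho,2\sqrt{\rho_0\rho})$. For $g=u$ or $g=v$ and any $R$, it follows that

$$\|g*(\mathsf n-\psi^2)\|_\infty\le\|g-g*e\|_\infty+\sup_{|x|>R}|g|+C\|g\|_\infty\sqrt{\rho_0R^3}.$$

A suitable choice of $\sigma$, $R$ and $\rho_0$ makes this arbitrarily small, uniformly in the configuration and in $N$. For $q\ge q_0$, the Hölder and Hardy inequalities then give

$$q_0/2\le2v[\psi^2]\le(4\|\nabla\psi\|^2)^{1/4}.$$

By (17), the bracket above is at least $\lambda\|\nabla\psi\|^2$, up to an arbitrarily small error. Thus $\mathcal E(b'')\ge cN-C$ for $q\ge q_0$.

**Interpolation.** Set $b=\Theta(q)b'+(1-\Theta(q))b''$, where the smooth function $\Theta$ falls from $1$ to $0$ on $[q_0,2q_0]$. By convexity of $|b|^2$, $\mathcal E(b)$ is at least the corresponding average of $\mathcal E(b')$ and $\mathcal E(b'')$, plus a term containing $\Theta'$. That term is $O(1)$, because $|\nabla_iq|\le C/N$. It occurs only where both energies exceed $cN-C$. This proves (18) for large $N$. ∎

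### D. Absence of binding for $\alpha<\alpha_s$

Rescale the field of Proposition 2 to the length $L$, so that $|b_i|\le B/L$. By (9),

$$2|b_i||Y_i|\le\lambda|b_i|^2+CL^{6\kappa-1}S_i\le\lambda|b_i|^2+\frac\mu4S_i$$

for large $N$. The last term is exactly the margin reserved in (16), since $\sum_iS_i=2\sum_{i<j}\omega_{ij}$. We apply (7) to $Y+b$ and use (8), (16) and (18). The result is

$$-\sum_i\nabla_i^2+(1+\epsilon)\sum_{i<j}V(x_{ij})\ge-M\Omega.\tag{19}$$

This holds for every fixed $0\le\alpha<\alpha_s$ and all large $N$, with $M$ depending only on $V$. Since the left side is affine in $\epsilon$, it also holds for all intermediate couplings.

If $W\ge M\Omega$, then (19) gives $H_N(\epsilon)\ge0$. Together with part (i), this proves part (ii).

Under the hypothesis of part (iii), put $t=\eta/(\eta+M)$. For $0\le t'\le t$,

$$H_N(t'\epsilon)=t'H_N(\epsilon)+(1-t')H_N(0)\ge[-t'M+(1-t')\eta]\,\Omega\ge0.$$

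By (3), this gives the stated lower bound on $|a_-(N)|$. The proof of the theorem is complete.

## V. Faster decaying tails

For $s>4$, the tail is a perturbation of the cubic–quintic theory. We now derive the resulting correction to (1). Unlike Sections III and IV, this is a calculation in effective field theory and not a theorem. As in Refs. [2, 6], we assume $D>0$ and start from

$$E=\int\Big[|\nabla\psi|^2+4\pi an^2+\frac D3n^3\Big],\qquad n=\psi^2.$$

Substituting $n=(8\pi|a|/D)\,Q^2(x/\xi)$ with $\xi=\sqrt D/(8\pi|a|)$ gives

$$E=D^{-1/2}\int\Big(|\nabla Q|^2-\tfrac12Q^4+\tfrac13Q^6\Big).$$

Let $Q$ be the minimizer at threshold, and let $I_k=\int Q^k$. The condition $E=0$ and stationarity under dilations imply $I_4=\frac83I_6$. The leading threshold is

$$a_0=\frac{\sqrt{I_2}}{8\pi}D^{1/4}N^{-1/2},$$

with $I_2\simeq240.4$ from Ref. [6].

In the rescaled variables the action is proportional to $N$, so loops enter at relative order $1/N$. Larger corrections follow from first-order perturbation theory. An additional energy $\delta E$ shifts $|a_-|$ by $\delta E/(4\pi\int n^2)$.

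For $4<s<5$, the dominant term is $\delta E=\ell_s^{s-2}J[n]$, and

$$|a_-(N)|\simeq a_0+\frac{J[Q^2]}{4\pi I_4}\,\ell_s^{s-2}\xi^{3-s},$$

with $\xi$ evaluated at $|a|=a_0$. The relative correction is of order $N^{-(s-4)/2}$. It becomes of order one at $s=4$, where the exponents in (1) and (5) meet.

For $s>5$, the tail term is smaller than $N^{-1/2}$ in relative terms. Since $n\sim|a|\sim\xi^{-1}$, three local terms enter at that order:

$$\delta E=\int\Big[\frac{D'a}3n^3+\frac{D_4}{12}n^4+\pi a^2r_0|\nabla n|^2\Big].$$

Here $D'$ and $D_4$ are the coefficients of these terms in the energy density of the uniform fluid. The quantity $r_0$ is the effective range, and $a^2r_0$ stays finite at $a=0$ [16]. Inserting the rescaled profile, we obtain

$$|a_-(N)|\simeq a_0+\frac{a_0^2}D\Big[-\frac{D'}4+\frac{\pi D_4}{2D}\frac{I_8}{I_6}+\frac{6\pi^2a^2r_0}{I_6}\int|\nabla Q^2|^2\Big].\tag{20}$$

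For van der Waals forces, the next term in $a_-(N)$ is therefore of order $1/N$. It is fixed by two-, three- and four-body parameters.

## VI. Conclusion

The $N^{-1/2}$ law is one branch of a more general behavior. For tails with $15/4\le s<4$, we have proved that the exponent is $(s-3)/(s-2)$. With a sufficiently strong three-body repulsion, we have also obtained the exact prefactor, which involves only the amplitude of the tail. Three-body forces are then needed to exclude dense clusters, but they leave no trace in the leading asymptotics of $a_-(N)$. For van der Waals tails, Eq. (20) gives the term that should be included when cluster data are extrapolated to large $N$.

Three points remain open.

- For $3<s<15/4$ we have proved only the upper bound, although we expect (5) to hold there too. The restriction arises in Proposition 1, where a single crowding threshold must control both $E_1$ and the four-body part of $G\cdot Z$.
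- For pure pair interactions we have not verified the hypothesis of part (iii), and that part fixes the prefactor only within a constant factor.
- At $s=4$, both $J$ and $D$ should enter the leading order. We have not treated this case.
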